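\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ed}{\mathrm e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Coupled rotors: the fastest channel for transport\\ due to rare events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a lattice of classical rotors with coupling $J$ and temperature $T\gg J$, heat is thought to be carried by wandering chaotic spots, with a conductivity $\kappa\sim\exp(-C\log^2(T/J))$.
We find a faster channel and show that it is optimal.
Within the stochastic pump description of Arnold diffusion, on which the earlier estimate rests, we prove that
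$$\log\kappa\;\sim\;-\frac18\,\frac{\log^2(T/J)}{\log\log(T/J)}.$$
The constant $1/8$ depends neither on the dimension nor on the unknown constants in the rates of high order processes.
The carriers are rare droplets whose internal frequencies form a geometric ladder.
The passage from Hamilton's equations to the stochastic description is assumed, and everything after it is proven.
\end{abstract}

\section{Introduction}

A lattice of anharmonic oscillators at positive temperature is expected to conduct heat, however weak the coupling.
Near the decoupled limit it does so very poorly, because neighbors typically have different frequencies and the energy that they exchange averages out.
With finitely many degrees of freedom, this leads to the stretched exponential stability times of Nekhoroshev \cite{Nek,Pos}.
For a localized excitation of an infinite lattice, stability is known beyond all polynomial times \cite{BFG}.
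At positive temperature, De Roeck and Huveneers \cite{DH15} proved that the conductivity of the rotor chain, regularized by a very weak noise, vanishes to all orders in the coupling; see \cite{DHP} for a disordered chain.
These theorems do not say what eventually carries the heat.

The accepted answer involves rare chaotic spots \cite{OPH}.
Basko \cite{Bas} made it quantitative for the disordered non-linear Schr\"odinger (DNLS) chain.
He treated each spot as a stochastic pump in the sense of Chirikov \cite{Chi}, optimized over the order of perturbation theory as in \cite{CV}, and concluded that the migration of spots governs transport.
Huveneers \cite{Huv} looked for the fastest channel in the rotor lattice in $d>1$.
From the same picture he derived, heuristically and as a lower bound,
\begin{equation}\label{old}
\kappa\;\sim\;\exp\big(-C\log^2(T/J)\big).
\end{equation}
(His small parameter is $J/\sqrt{UT}$, whose logarithm is comparable to that of $J/T$ in his regime $J\ll U\ll T$.)
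The later review \cite{DH19} gives the same law for the chain.
The constant $C$ is undetermined, and the argument does not rule out faster channels.

The aim of this paper is to settle the question within the stochastic pump description.
We write this description as a diffusion process for the momenta and prove that, in every dimension,
\begin{equation}\label{new}
\kappa\;=\;\exp\Big(-\Big(\frac18+o(1)\Big)\frac{\log^2(T/J)}{\log\log(T/J)}\Big),\qquad T/J\to\infty .
\end{equation}
This exceeds \eqref{old} for every $C>0$.
The reason is that a spot does better to carry along a set of rotors that convert frequencies than to rely on accidental resonances with its thermal surroundings.
The model and the theorem are in Section \ref{sec:model}, the upper bound in Section \ref{sec:upper}, and the new mechanism, which gives the lower bound, in Section \ref{sec:lower}.

Several tools are borrowed.
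Lemma \ref{lem:conf} is a form of the geometric argument of Nekhoroshev theory, with the volume weights of P\"oschel \cite{Pos}.
Treating a cluster of resonances as one unit in the energy balance is an idea of \cite{DH15}.
Bounding a transport coefficient from below by moving a rare cluster is standard for kinetically constrained lattice gases \cite{BT,Sha}, and multiscale droplets give a sharp constant for the FA-2f model \cite{HMT}.
To our knowledge, the droplet constructed here and the law \eqref{new} are new.

Finally, we stress what is not done.
As in \cite{Bas,Huv}, the stochastic pump description is not derived from Hamilton's equations.
Eq.~\eqref{new} is a theorem for the diffusion process and a prediction for the Hamiltonian lattice.

\section{Classical rotors}

\subsection{Model and result}\label{sec:model}

The Hamiltonian on $\Z^d$ is
$$H=\frac U2\sum_x p_x^2-J\sum_{x\sim y}\cos(\theta_x-\theta_y).$$
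We choose units where $U=T=1$.
In the Gibbs state $\langle\cdot\rangle$, the momenta are then independent standard Gaussian variables, and they are also the frequencies.
The bandwidth of a chaotic spot is $\Omega=\sqrt{J/T}$, and we put
$$L=\log(1/\Omega),\qquad \ell=\log L .$$
We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm.
Distances between sites are graph distances.

\paragraph{Harmonics and rates.}
Perturbation theory generates terms $\cos(k\cdot\theta)$, where the \emph{harmonic} $k$ is a non-zero integer vector with finite support and zero sum.
Its \emph{order} $n_x(k)$, seen from the site $x$, is the least $n$ such that $k=\sum_{i=1}^n(\mathbf 1_{y_i}-\mathbf 1_{z_i})$, where the bonds $\{y_i,z_i\}$ may be repeated and form a connected graph containing $x$.

If $n_x(k)=n$, then $|k|\le|k|_1\le 2n$, and the support of $k$ has at most $n+1$ sites, within distance $n$ of $x$ and of each other.
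There are at most $(4d)^{2n}$ such harmonics.
Indeed, each is coded by a walk from $x$ that crosses each of the $n$ bonds once in each direction, with $n$ of its steps marked.

A chaotic spot at $x$ kicks $p$ at random in the direction $k$, with a rate $\gamma_{x,k}(p)\ge0$.
In the picture of \cite{Bas,Huv}, this rate contains a power of the coupling proportional to the order, and a Melnikov--Arnold factor that is exponentially small in $|k\cdot p|/\Omega$.
The constants are not known, so we leave them free.
We assume that the rates are measurable and translation covariant and that, for some fixed $0<\alpha\le1\le\beta$ and with $n=n_x(k)$,
\begin{align}
\gamma_{x,k}(p)&\;\le\;\Omega^{\alpha n-\beta}\,\ed^{-\alpha|k\cdot p|/\Omega}&&\text{for all }p,\label{U}\\
\gamma_{x,k}(p)&\;\ge\;(\Omega/n)^{\beta n}\,\ed^{-\beta|k\cdot p|/\Omega}&&\text{if both }|p_{x\pm\mathbf e_1}-p_x|\le\Omega .\label{Lo}
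\end{align}
The condition in \eqref{Lo} says that $x$ is the center of a resonant triple.
The factor $\frac{\epsilon^n}{n!}\ed^{-|k\cdot p|/\Omega}$ used in \cite{Huv}, where $\Omega^2\le\epsilon\le\Omega$, satisfies both bounds, and so does any fixed positive power of it.

\paragraph{Diffusion of the momenta.}
Independent kicks give $\dd p=\sum_k\sqrt{2\gamma_{x,k}}\,k\,\dd W_k$, with Brownian motions $W_k$.
The energy $p\cdot\dd p$ is drawn from the spot, which can only store an amount of order $J$.
The kicks are therefore conditioned on $p\cdot\dd p=0$.
The conditional variance of $\xi\cdot\dd p$ is $2\cD_x(\xi)\dd t$, where
\begin{equation}\label{form}
\cD_x(\xi)=\inf_{\lambda\in\R}\sum_k\gamma_{x,k}(p)\,\big(k\cdot(\xi-\lambda p)\big)^2 .
\end{equation}
Our model is the reversible diffusion with Dirichlet form $\sum_x\langle\cD_x(\nabla F)\rangle$.
It conserves the momentum and the kinetic energy.

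For a reversible dynamics, the Green--Kubo formula, with its time integral extended to infinity, has a variational form \cite[Section II.2.2]{Spo}.
We take this form as the definition of the conductivity:
\begin{equation}\label{GK}
\kappa=\inf_f\big\langle\cD_0(\nabla\Phi_f)\big\rangle,\qquad
\Phi_f=\sum_x\Big(x_1\frac{p_x^2}2+\tau_xf\Big).
\end{equation}
Here $\tau_x$ is the translation by $x$, and $f$ is a smooth compactly supported function of finitely many momenta.
The sum $\Phi_f$ is formal, but its gradient is well defined.
By \eqref{U}, for small $\Omega$ and a fixed set of variables, the functional is continuous in $f$ for the Gaussian Sobolev norm $H^1$.
We may thus also use locally Lipschitz $f$ with polynomially bounded gradient.

\begin{theorem}
Let $d\ge1$. There are $C,\Omega_0>0$, depending only on $d,\alpha,\beta$, such that for $\Omega\le\Omega_0$ and all rates obeying \eqref{U} and \eqref{Lo},
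\begin{equation}\label{main}
\frac{L^2}{2\ell}\Big(1+\frac{\log\ell-C}{\ell}\Big)\;\le\;\log\frac1\kappa\;\le\;\frac{L^2}{2\ell}\Big(1+\frac{3\log\ell+C}{\ell}\Big).
\end{equation}
\end{theorem}

Since $L=\frac12\log(T/J)$, this gives \eqref{new}, together with the sign and the order of the first correction.
From now on $\Omega$ is small enough, and $C$ may change from line to line.
Factors $\ed^{CL^2/\ell^2}$ only affect the constant in \eqref{main}.

\subsection{Upper bound on transport}\label{sec:upper}

This section uses only \eqref{U}. We set
$$n=\Big\lceil\frac{4L}{\alpha\ell}\Big\rceil,\quad W=2n,\quad m=\Big\lfloor\frac L{\log 5W}\Big\rfloor,\quad \delta=\Omega L^2,\quad R=L^3 .$$
A harmonic is \emph{low} if its order from some site is at most $n$, and \emph{active} at $p$ if $|k\cdot p|<\delta$.
Two harmonics are \emph{neighbors} if their supports are within distance $2n$.
Let $\cK_y$ be the set of low harmonics supported within distance $R$ of $y$, and $\cK_*$ the set of those supported within distance $3R$ of the origin.

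\paragraph{Confinement.}
Let $\cK$ be one of these sets.
A \emph{free arc} is a piece of trajectory of
\begin{equation}\label{arc}
\dot p=(k'\cdot p)\,k-(k\cdot p)\,k',
\end{equation}
where $k,k'\in\cK$ are neighbors that remain active along it.
It is a rotation in the plane of $k$ and $k'$.
A \emph{chain} is a finite succession of free arcs and of arbitrary jumps, and its \emph{cost} is the total length of the jumps.
For $t>0$, let $\mathcal R_t(p,\cK)$ be the set of $k\in\cK$ that are active at the end of some chain starting from $p$ with cost less than $t$.
Free arcs can be reversed, so this set is constant along them.

For linearly independent $k_1,\dots,k_r\in\cK_*$, let $P_j$ be the orthogonal projection on the span of the first $j$ of them, and let $V_j=|k_1\wedge\dots\wedge k_j|$.
These are integer vectors, so $1\le V_j\le W^j$.
We call the sequence a \emph{flag} at $p$ if
$$V_j\,|P_jp|\;\le\;\delta_j:=(5W)^j\delta\qquad\text{for all }j\le r .$$
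The empty sequence is a flag, with $P_0=0$ and $V_0=1$.
Let $\mathcal G$ be the open set of those $p$ that have no flag of length $m$.

\begin{lemma}\label{lem:conf}
If $p\in\mathcal G$, the supports of the elements of $\mathcal R_\delta(p,\cK_*)$ cover at most $m(n+1)$ sites. Moreover,
$$\mathrm{Prob}(\mathcal G^c)\;\le\;P_*:=\exp\Big(-\frac{L^2}{2\log5W}+C\frac{L^2}{\ell^2}\Big).$$
\end{lemma}

\begin{proof}
Take a flag $k_1,\dots,k_r$ at $p$ that cannot be extended, so that $r<m$.
For the first claim, it suffices to show that its span contains $\mathcal R_\delta(p,\cK_*)$.
Suppose not, and follow a chain of cost less than $\delta$ up to its first vertex $p'$ where some $k\in\cK_*$ outside the span is active.
The earlier arcs use harmonics in the span, so they preserve $|P_rp|$ and $(1-P_r)p$. Hence
$$|P_rp'|\le|P_rp|+\delta,\qquad|(1-P_r)(p'-p)|\le\delta .$$
With $k^\perp=(1-P_r)k$, we get
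$$|k^\perp\cdot p|\le|k\cdot p'|+W|P_rp'|+W\delta\le W|P_rp|+3W\delta .$$
Put $k_{r+1}=k$. Then $V_{r+1}=V_r|k^\perp|$ and
$$V_{r+1}|P_{r+1}p|\le V_r\big(|k^\perp||P_rp|+|k^\perp\cdot p|\big)\le2W\delta_r+3W^{r+1}\delta\le\delta_{r+1}.$$
So the flag can be extended, a contradiction.

For the second claim, fix $k_1,\dots,k_m$.
The coordinates of $p$ in the associated Gram--Schmidt basis are independent standard Gaussians.
For a flag, the $j$th one is at most $\delta_j$ in modulus, because $V_j\ge1$.
This has probability at most
$$\prod_{j\le m}\delta_j=\delta^m(5W)^{m(m+1)/2}\le\exp\Big(-\frac{L^2}{2\log5W}+CL\Big).$$
The number of sequences is at most $|\cK_*|^m\le\ed^{Cnm}\le\ed^{CL^2/\ell^2}$.
\end{proof}

\paragraph{A trial function.}
We attribute the energy of a whole cluster of resonances to a single position.
Split $\mathcal R_t(p,\cK_y)$ into connected components for the neighbor relation.
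At most one component has $y$ in the union of its supports.
Let $\phi_y^t(p)$ be the smallest first coordinate of a site in this union, or $y_1$ if there is no such component.
Put
$$\phi_y=\frac1\delta\int_0^\delta\phi_y^t\,\dd t,\qquad f=\phi_0\frac{p_0^2}2,\qquad\text{so that}\qquad\Phi_f=\sum_y\phi_y\frac{p_y^2}2 .$$
The function $\phi_y^t$ takes values in $[y_1-R,y_1]$ and depends only on the momenta within distance $R$ of $y$.
Since $\mathcal R_t(p,\cK_y)\subset\mathcal R_{t+h}(p',\cK_y)$ for $h=|p-p'|$, we have $\phi_y^{t+h}(p')\le\phi_y^t(p)$.
Therefore $\phi_y$ is Lipschitz with constant $R/\delta$.
We write $\xi=\nabla\Phi_f$.

\begin{lemma}\label{lem:trial}
For almost every $p\in\mathcal G$, there is $\lambda$ such that $k\cdot\xi=\lambda\,k\cdot p$ for all active $k$ with $n_0(k)\le n$.
\end{lemma}

\begin{proof}
Let $p\in\mathcal G$, let $t\le\delta$, and let $y$ be within distance $2R$ of the origin.
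We first show that $\phi^t_y(p)$ is unchanged if $\cK_y$ is replaced by the larger set $\cK_*$.
If no component of $\mathcal R_t(p,\cK_*)$ covers $y$, this is clear.
Otherwise, let $\mathcal C$ be that component and $S$ the union of its supports.
By Lemma \ref{lem:conf}, the diameter of $S$ is at most $2n\,m(n+1)\le R$, so $\mathcal C\subset\cK_y$.
Take a chain of cost less than $t$ that activates some $k\in\mathcal C$.
Each of its arcs uses two neighboring elements of $\mathcal R_t(p,\cK_*)$, which either both belong to $\mathcal C$ or both vanish on $S$.
Freezing the momenta outside $S$ thus gives a chain for $\cK_y$ that activates $k$ at no greater cost.
So $\mathcal C\subset\mathcal R_t(p,\cK_y)$, as required.

Now let $k,k'$ be active, with orders at most $n$ from the origin.
They are neighbors, so for short times \eqref{arc} defines a free arc inside $\mathcal G$.
Every $\phi_y$ is constant along it: by the above if $y$ is within distance $2R$ of the origin, and by locality otherwise.
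Also, $\phi_y$ takes a single value on the union of the supports of $k$ and $k'$, and the arc conserves the energy of this set.
So $\Phi_f$ does not vary.
At points of differentiability, this reads $(k'\cdot p)(k\cdot\xi)=(k\cdot p)(k'\cdot\xi)$.
Almost surely no $k\cdot p$ vanishes, and the claim follows.
\end{proof}

\paragraph{Evaluation.}
We have $|\xi_z|\le(|z|+R)|p_z|+(R/\delta)\sum_y p_y^2$, where $y$ ranges within distance $R$ of $z$.
Gaussian moment bounds give
$$\big\langle|k\cdot\xi|^{2L}\big\rangle^{1/2L}\le n_0(k)^2\,\Omega^{-C}.$$
Let $\zeta=\ed^{-L^2/\ell}$.
Let $\mathcal B$ be the event that $p\notin\mathcal G$, or that $|k\cdot p|<\zeta$ for some $k$ with $n_0(k)\le n$.
Its probability is at most $P_*+\ed^{Cn}\zeta\le2P_*$.
On $\mathcal B$ we take $\lambda=0$ in \eqref{form}, and H\"older's inequality gives
$$\langle1_{\mathcal B}\cD_0(\xi)\rangle\le(2P_*)^{1-1/L}\sum_{j\ge1}(4d)^{2j}j^4\,\Omega^{\alpha j-C}\le P_*\,\Omega^{-C}.$$

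Outside $\mathcal B$ we take $\lambda$ from Lemma \ref{lem:trial}, or $\lambda=0$ if none of its harmonics is active.
Then $|\lambda|\le\zeta^{-1}\sum_{n_0(k)\le n}|k\cdot\xi|$, and the $L^4$ norm of the right side is at most $\zeta^{-1}\Omega^{-C}$.
The only harmonics that contribute have $n_0(k)>n$ or $|k\cdot p|\ge\delta$.
In both cases \eqref{U} gives $\gamma_{0,k}\le\zeta^3\,\Omega^{\alpha n_0(k)/4-\beta}$.
Summing over $k$, we find $\langle1_{\mathcal B^c}\cD_0(\xi)\rangle\le\zeta\,\Omega^{-C}$.

Hence $\kappa\le P_*\Omega^{-C}$.
Since $\log5W=\ell-\log\ell+O(1)$, this is the first inequality in \eqref{main}.

\subsection{Origin of transport: mobile droplets}\label{sec:lower}

\paragraph{Mechanism.}
A spot acts efficiently only on harmonics of frequency $O(\Omega)$.
In thermal surroundings these have order about $L$, which costs $\Omega^{CL}$ and yields \eqref{old}.
Suppose instead that the spot comes with a ladder of frequencies of sizes $\Omega,q\Omega,q^2\Omega,\dots,1$.
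Any frequency can then be cancelled by expanding it in base $q$.
Each rung needs to be correct only up to a factor 2, so the ladder has probability about $\exp(-L^2/(2\log q))$.
We will take $q$ almost as large as $L$.

There are two difficulties.
First, a complete expansion is a harmonic of order larger than $L$.
We will use only a few digits at a time, and cancel the remainder with an adjustable frequency, a \emph{flywheel}, which is set by the lower part of the ladder.
Second, the ladder has to transport itself through an arbitrary background.

\paragraph{The droplet.}
The construction takes place on the first coordinate axis, so it applies in every dimension.
We discard the notation of Section \ref{sec:upper} and set
$$s=\lceil\ell\rceil,\qquad q=\lfloor L/\ell^3\rfloor,\qquad\Delta=L^{1/4},\qquad\Delta_j=\min(\Omega q^{j-1},\Delta).$$
Let $m=Ks$ be the least multiple of $s$ with $\Delta_m=\Delta$. Then
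\begin{equation}\label{sizes}
m\sim L/\ell,\qquad K+sq\le CL/\ell^2,\qquad L^{2m}\le\Omega^{-3}.
\end{equation}

Take $K$ consecutive \emph{blocks}, each made of $2s$ consecutive \emph{cells} of four sites.
Every cell carries three \emph{modes} $a$, given by the vectors
$$h_a=(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).$$
The values $v_a=h_a\cdot p/2$ are orthonormal coordinates, hence independent standard Gaussians.
We denote the corresponding unit vectors by $e_a$.
An integer vector $k=(k_a)$ defines a harmonic $\hat k=\sum_ak_ah_a$, with $\hat k\cdot p=2k\cdot v$.

A \emph{machine} is an assignment of the following roles to distinct modes.
\begin{itemize}
\item There are \emph{rungs} $\mathsf r_1,\dots,\mathsf r_{2m}$ and \emph{flywheels} $\mathsf f_1,\dots,\mathsf f_{2K}$.
Level $i$ consists of $\mathsf f_i$ and the rungs $\mathsf r_j$ with $(i-1)s<j\le is$.
For $i\le K$, the levels $i$ and $2K+1-i$ lie in block $i$.
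\item Every block contains one \emph{buffer}, and one \emph{spot} made of the three modes of a cell.
\end{itemize}
The machine is \emph{ready} if each $\mathsf r_j$ has its value in $[\Delta_j,2\Delta_j]$, the buffers have the value $\Omega$, and the flywheels and spots have the value $0$.
The ladder is folded so that consecutive levels are close, and so that every block contains a level of the top scale $\Delta$.

For an integer $Y\ge1$, a \emph{$Y$-move} is an arc $\ed^{\sigma A}v$, $0\le\sigma\le\sigma_0\le1$, of the rotation generated by
$$Av=v_b\,k-(k\cdot v)\,e_b ,$$
subject to three conditions:
\begin{itemize}
\item[(a)] $b$ is a mode, and $k\neq0$ is an integer vector with $k_b=0$ and $|k|_1\le5sq+Y$.
\item[(b)] Along the arc, $|k\cdot v|\le3\Omega$ and $|v_b|\le2\Omega$.
\item[(c)] Two adjacent blocks contain $b$, the support of $k$, and a spot whose three values vanish along the arc.
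\end{itemize}

\paragraph{Control of the surroundings.}
A ready machine can transfer energy between any two other modes in the blocks, and return exactly to its initial state.

\begin{lemma}\label{lem:turn}
Let a machine be ready, and let $a_1,a_2$ be two other modes with $(v_{a_1}^2+v_{a_2}^2)^{1/2}\le Y\Delta/3$.
Any rotation of $(v_{a_1},v_{a_2})$, with all other values restored at the end, can be realized by at most $(Y/\Omega)^{CK}$ $Y$-moves.
These moves involve only the machine and $a_1,a_2$.
Throughout, every rung $\mathsf r_j$ with $j\notin s\Z$ stays within $\Omega$ of its initial value.
\end{lemma}

\begin{proof}
In this proof, $v$ lists only the values of the rungs, the flywheels and $a_1,a_2$.
Its initial value $v^0$ satisfies $|v^0|\le LY$.
We give \emph{height} $j$ to $\mathsf r_j$, height $is$ to $\mathsf f_i$, and height $2m+1$ to $a_1$ and $a_2$.

Let $\cT$ be the set of states obtained from $v^0$ by rotating the pair $(a_1,a_2)$ by any angle, and each pair $(\mathsf r_{is},\mathsf f_i)$ by an angle in $[-\pi/6,\pi/6]$.
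The latter rotation can give $\mathsf f_i$ any value of modulus at most $\Delta_{is}/2$.
Let $\cT_j\subset\cT$ be the subset where the pairs of height less than $j$ are not rotated.
Set
$$\eta=\frac{\Omega^3}Y,\qquad t_0=\frac\eta{6m+4},\qquad t_j=\frac{t_0}{L^j}\quad(j\le2m),\qquad t_{2m+1}=\frac{t_{2m}}Y .$$

\emph{Pushes.}
A \emph{push} takes $v$ to $v+tk$ along a segment, while one buffer $b$ varies so as to conserve the energy.
It is \emph{neutral} if $|v+tk|=|v|$.
All our pushes will stay within $\eta$ of $\cT$, where $\big||v|^2-|v^0|^2\big|\le3L\Omega^3$.
All of them will be neutral, except for some that use the buffer of block 1.
It follows that the squared value of each buffer stays within $9L\Omega^3$ of $\Omega^2$, and that all buffers are back at $\Omega$ when the path ends on $\cT$.
A push follows the flow of $\pm A$ for a time at most $2|t|/\Omega\le1$.
So it is a $Y$-move as soon as (a), (c) and $|k\cdot v|\le3\Omega$ hold.

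We prove the following statement by induction on $j=1,\dots,2m+1$.

\smallskip
$(S_j)$ \emph{Let $v=\bar v+\varepsilon$, with $\bar v\in\cT_j$ and $|\varepsilon|\le\eta-3jt_0$.
Let $c$ be a mode of height $j$, and let $|t|\le t_j$.
Then $v+te_c$ can be reached from $v$ by at most $N_j$ such pushes.}
\smallskip

\emph{Choice of the harmonic.}
Suppose first that $j\le2m$, and let $i\ge0$ be the largest integer with $is<j$.
We have $|\bar v_c|\le2\Delta_j$.
Successive Euclidean divisions by the values of $\mathsf r_{j-1},\dots,\mathsf r_{is+1}$ give
$$\bar v_c=\sum_{is<l<j}n_l\,\bar v_{\mathsf r_l}+\rho,\qquad n_l\in\Z,\quad|n_l|\le2q,\quad|\rho|\le2\Delta_{is+1}.$$
We put $n_*=5q$.
If instead $j=2m+1$, let $i>K$ be the upper level in the block of $c$, and put $n_l=0$, $\rho=\bar v_c$ and $n_*=Y$.
In both cases we define
$$k=e_c-\sum_ln_l\,e_{\mathsf r_l}-n_*e_{\mathsf f_i},$$
omitting the last term if $i=0$.
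We use the buffer and the spot of the block of $c$.
Then (a) and (c) hold, and
\begin{equation}\label{small}
|t||k|\le2t_0,\qquad|n_lt|\le t_l,\qquad|n_*t|\le t_{is}.
\end{equation}

If $i\ge1$, let $\bar v'\in\cT_{is}$ be obtained from $\bar v$ by rotating the $i$th pair until $\mathsf f_i$ has the value
$$\big(\rho+k\cdot\varepsilon+t|k|^2/2\big)/n_* .$$
This is possible, because the modulus of this number is at most $(|\rho|+\Omega)/n_*\le\Delta_{is}/2$.
Since $k$ does not involve $\mathsf r_{is}$, we get
\begin{equation}\label{neutral}
k\cdot(\bar v'+\varepsilon)=-t|k|^2/2 .
\end{equation}

\emph{The path.}
We perform five steps, or only steps 2 and 5 if $i=0$.
\begin{enumerate}
\item Go from $\bar v+\varepsilon$ to $\bar v'+\varepsilon$ along a staircase.
That is, cut the circular arc into pieces of length at most $t_{is}$, and for each piece apply $(S_{is})$ first to $\mathsf f_i$ and then to $\mathsf r_{is}$.
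\item Push by $tk$.
If $i\ge1$, this push is neutral by \eqref{neutral}, and $|k\cdot v|\le t_0|k|\le\Omega$ along it.
If $i=0$, it uses the buffer of block 1, and $|k\cdot v|\le|\rho|+\eta|k|\le3\Omega$.
\item Apply $(S_{is})$ to displace $\mathsf f_i$ by $n_*t$.
\item Undo the displacement of step 1 with a second staircase.
\item For each $l$ with $n_l\ne0$, apply $(S_l)$ to displace $\mathsf r_l$ by $n_lt$.
\end{enumerate}
The net displacement is $te_c$.
Every statement $(S_{j'})$ that we invoked has $j'<j$, and its displacement is allowed, by \eqref{small} for steps 3 and 5.
When it is invoked, the distance to $\cT_{j'}$ is at most
$$|\varepsilon|+|t||k|+t_0\le\eta-3(j-1)t_0,$$
as required. The same bound holds for the distance to $\cT$ during step 2.
For $j=1$ only step 2 occurs. This proves $(S_j)$.

The rotation of $(a_1,a_2)$ is now one last staircase, based on $(S_{2m+1})$.
It applies because $t_{2m+1}\le t_0=\eta-3(2m+1)t_0$.

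\emph{Counting.}
By \eqref{sizes}, every staircase has at most $CY^3\Delta m\,\Omega^{-6}$ steps.
With $G=Y^3\Omega^{-7}$ and $N_0=1$, we may therefore take
$$N_j=GN_{is}+\sum_{is<l<j}N_l\quad(j\le2m),\qquad N_{2m+1}=GN_{2m}.$$
Thus $N_{(i+1)s}\le2^sGN_{is}$, and the total number of moves is at most $2^{2m}G^{2K+2}\le(Y/\Omega)^{CK}$.
\end{proof}

\paragraph{Motion of the droplet.}
Place a machine and one further mode, the \emph{store}, in the odd-numbered cells.
There is enough room, since these cells offer $3s\ge2s+7$ modes per block.
Let $\cA$ be this set of $M=2m+6K+1$ modes.
Write $a'$ for the translate of $a$ by one cell, and let $\pi$ exchange the values of $a$ and $a'$ for all $a\in\cA$.
We call $u\in\R^{\cA\cup\cA'}$ a \emph{droplet state} if the machine is ready and the store has the value $3\Delta$.
The values on $\cA'$ are arbitrary.

\begin{lemma}\label{lem:shift}
Every droplet state $u$ is joined to $\pi u$ by at most $(Y/\Omega)^{CK}$ $Y$-moves, with $Y=\lceil3|u|/\Delta\rceil$.
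Moreover, there are at most $M$ coordinate permutations $\pi_i$, and sets $E_i$ of at most $6K$ modes, all independent of $u$, with the following property.
For each point $v$ of the path there is an $i$ such that $|v_a-(\pi_iu)_a|\le\Omega$ for all $a\notin E_i$.
\end{lemma}

\begin{proof}
We move the roles one at a time, in a fixed order.
Let $a$ be a rung, a flywheel or a buffer.
By Lemma \ref{lem:turn}, we rotate the pair formed by $a'$ and the store,
$$\text{from}\quad(u_{a'},3\Delta)\quad\text{to}\quad\Big(u_a,\sqrt{9\Delta^2+u_{a'}^2-u_a^2}\Big).$$
This makes sense because $|u_a|\le2\Delta$.
Now $a'$ is a copy of $a$ in the same block, so we may hand over to it the role of $a$.
The new machine is ready and does not contain $a$.
We use it to rotate the pair formed by $a$ and the store to $(u_{a'},3\Delta)$.
The values of $a$ and $a'$ have been exchanged.

A spot is treated in the same way, except that its three modes are all copied before the role is handed over.
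Last, a single rotation exchanges the values of the store and its translate.
Since $|u|$ is conserved, Lemma \ref{lem:turn} applies to each of these at most $2M$ rotations.

For the $i$th stage, let $\pi_i$ be the product of the exchanges already completed.
Let $E_i$ consist of the flywheels, the rungs with index in $s\Z$, the buffers, the store and the modes being exchanged.
Then $|E_i|\le5K+7\le6K$.
\end{proof}

\paragraph{From motion to conduction.}
Fix $f$ in \eqref{GK}.
From now on $v\in\R^N$, with $N=2M$, lists the values on $\cA\cup\cA'$, and $\mu$ is its Gaussian law.
Let $F(v)$ be the conditional expectation, given $v$, of the finite sum of those terms of $\Phi_f$ that involve a site of the blocks.
Let $D(v)$ be that of $\sum_x\cD_x(\nabla\Phi_f)$, where $x$ runs over the $8m$ sites of the blocks.
A translation changes $\nabla\Phi_f$ by a multiple of $p$, which does not affect \eqref{form}. Therefore
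\begin{equation}\label{D}
\int D\,\dd\mu=8m\,\langle\cD_0(\nabla\Phi_f)\rangle .
\end{equation}

Let $\psi$ be the uniform probability density on the ball of radius $\Omega/2$ in $\R^N$.
Let $\nu$ be the following product measure on droplet states: Lebesgue measure on $[\Delta_j,2\Delta_j]$ for the rung $\mathsf r_j$, unit point masses for the other modes of $\cA$, and Lebesgue measure on $\R^{\cA'}$.
Its $\cA$ factor has mass
\begin{equation}\label{Z}
Z=\prod_{j=1}^{2m}\Delta_j\;\ge\;\exp\Big(-\sum_{j\ge0}(L-j\log q)_+\Big)\;\ge\;\exp\Big(-\frac{L^2}{2\log q}-L\Big).
\end{equation}
We estimate in two ways the quantity
$$I=\int\nu(\dd u)\big(\tilde F(\pi u)-\tilde F(u)\big),\qquad\tilde F(u)=\int\psi(v-u)F(v)\,\mu(\dd v).$$

\emph{a) The droplet carries energy.}
The function $g=\nu*\psi$ depends only on $v_\cA$, and $\int g\,\dd v_\cA=Z$.
The function $g\circ\pi$ is its translate by four sites. Hence
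$$I=\sum_x\mathrm{Cov}\Big(\tau_{4\mathbf e_1}g-g,\;x_1\frac{p_x^2}2+\tau_xf\Big),$$
where only finitely many terms are non-zero.
The terms containing $f$ cancel by translation invariance, and we are left with
$$I=2\sum_x\mathrm{Cov}(g,p_x^2)=2\big\langle g\,(|v_\cA|^2-M)\big\rangle .$$
On the support of $g$, the quantity $|v_\cA|^2$ is of order $m\Delta^2$, so $M+1\le|v_\cA|^2\le CL^{3/2}$. Thus
\begin{equation}\label{Ilow}
I\ge\langle g\rangle\ge Z\,\ed^{-CL^{3/2}} .
\end{equation}

\emph{b) The motion costs little.}
All losses will be bounded by
$$\Theta(r)=\exp\big(C(L^2/\ell^2+r^2/\Delta)\big),$$
where $r$ is the norm of the state.
Changing $r$ by $\Omega$ only changes $C$.
For $Y=\lceil3r/\Delta\rceil$, the inequality $2L^{3/4}r\le L^{7/4}+r^2/\Delta$ gives
$$(L/\ell^2+Y)(L+\log Y)\le C(L^2/\ell^2+r^2/\Delta).$$
By \eqref{sizes}, $\Theta(r)$ therefore dominates $(Y/\Omega)^{CK}$, $\ed^{C(L+Y)}$ and $N^N$, as well as $(n/\Omega)^{\beta n}$ for $n\le C(sq+Y)$.

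Let $v$ be within $\Omega/2$ of a point on one of the moves of Lemma \ref{lem:shift}.
The momenta in the cell of the spot then differ by at most $\Omega$, so \eqref{Lo} applies at the second site $x$ of this cell.
Each $h_a$ is a sum of at most four bond vectors.
Adding every bond of the two blocks once in each direction, we see that $\hat k$ and $h_b$ have order at most $4|k|_1+32s\le C(sq+Y)$ from $x$.
Their frequencies are at most $C(L+Y)\Omega$.
So both rates are at least $1/\Theta$.

With $\xi=\nabla\Phi_f$, the derivative of $\Phi_f$ along $Av$ equals
$$\tfrac14\big((h_b\cdot p)(\hat k\cdot\xi)-(\hat k\cdot p)(h_b\cdot\xi)\big).$$
This expression is unchanged by $\xi\to\xi-\lambda p$.
By the Cauchy--Schwarz inequality, its square is at most $\Theta\,\cD_x(\xi)$.
Taking conditional expectations, we get $|Av\cdot\nabla F|\le\sqrt{\Theta D}$.
Since $\psi$ and $\mu$ are rotation invariant, along any move we have
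$$\frac{\dd}{\dd\sigma}\tilde F(\ed^{\sigma A}u)=\int\psi(v-\ed^{\sigma A}u)\;Av\cdot\nabla F(v)\,\mu(\dd v).$$

Let $\mathcal N$ be the set of pairs $(u,v)$ such that $\big||v|-|u|\big|\le\Omega$ and, for some $i$, $|v_a-(\pi_iu)_a|\le2\Omega$ for all $a\notin E_i$.
Integrating along the path of Lemma \ref{lem:shift}, we obtain
\begin{equation}\label{path}
|\tilde F(\pi u)-\tilde F(u)|\le\|\psi\|_\infty\int1_{\mathcal N}(u,v)\,\Theta(|v|)\sqrt{D(v)}\,\mu(\dd v).
\end{equation}

We next bound the sections of $\mathcal N$.
A ball of radius $\Omega/2$ contains a cube of side $\Omega/\sqrt N$, so $\|\psi\|_\infty\le(\sqrt N/\Omega)^N$.
Fix one of $u,v$, with norm $r$, and fix $i$.
All but at most $6K$ coordinates of the other variable are confined to intervals of length $4\Omega$, and the rest to intervals of length $2r+2$.
Only $6K+1$ factors of $\nu$ are point masses.
Multiplied by $\|\psi\|_\infty$, the measure of a section is thus at most $M(4\sqrt N)^N((2r+2)/\Omega)^{CK}$. That is,
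\begin{equation}\label{sections}
\|\psi\|_\infty\int1_{\mathcal N}\,\nu(\dd u)\le\Theta(|v|),\qquad\|\psi\|_\infty\int1_{\mathcal N}\,\dd v\le\Theta(|u|).
\end{equation}

Integrate \eqref{path} over $\nu$, write $\Theta\sqrt D=\Theta^{3/2}\sqrt{D/\Theta}$, and apply the Cauchy--Schwarz inequality.
The first bound in \eqref{sections} gives
$$I^2\le\Big(\int D\,\dd\mu\Big)\,\|\psi\|_\infty\iint_{\mathcal N}\Theta(|v|)^3\,\mu(\dd v)\,\nu(\dd u).$$
On $\mathcal N$ the density of $\mu$ is at most $\ed^{-|u|^2/3}$, because $|u|\ge3\Delta$.
By the second bound in \eqref{sections}, and since $C/\Delta\to0$, the factor that multiplies $\int D\,\dd\mu$ is at most
$$\ed^{CL^2/\ell^2}\int\ed^{-|u|^2/4}\,\nu(\dd u)\le Z\,\ed^{CL^2/\ell^2}.$$
Together with \eqref{D} and \eqref{Ilow}, this yields $\langle\cD_0(\nabla\Phi_f)\rangle\ge Z\,\ed^{-CL^2/\ell^2}$ for every $f$.
By \eqref{Z},
$$\kappa\ge\exp\Big(-\frac{L^2}{2\log q}-C\frac{L^2}{\ell^2}\Big).$$
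Since $\log q=\ell-3\log\ell+o(1)$, this is the second inequality in \eqref{main}, and the theorem is proven. \qed

\section{Comparison with bare chaotic spots}

The estimate \eqref{old} comes from processes of order about $L$, each of rate $\ed^{-CL^2}$.
Its constant depends on the size of high order amplitudes and on how fast the number of harmonics grows.
The droplet works differently.
Unless its background is exceptionally hot, it uses only harmonics of order $O(L/\ell^2)$, supported on $O(\ell)$ sites.
The time that it needs to move is negligible on the scale of \eqref{new}, and the conductivity is set by its Gibbs probability.
This is why $\alpha$, $\beta$ and $d$ drop out of the leading term.
Lemma \ref{lem:conf} explains why nothing does better: a region that can escape confinement through low harmonics must already contain a geometric hierarchy of small frequencies.

The theorem also gives $\kappa>0$ in $d=1$.
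The droplet crosses arbitrarily fast rotors at a cost that is integrable against their Gaussian weight, so bottlenecks do not modify \eqref{new}.

Three limitations remain.
The bounds \eqref{U} and \eqref{Lo}, like the effective Hamiltonian of \cite{Huv}, ignore small denominators and accidental zeros in the amplitudes.
The gain over \eqref{old} grows only as $\log\log(T/J)$ in the exponent, so we do not expect the two laws to be distinguishable at accessible couplings.
Lastly, the proof uses the freedom of a rotor to take any frequency, and we make no claim about the DNLS chain of \cite{Bas}.

\end{document}
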